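\documentclass[prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact Magic Numbers for Polytetrahedral Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an explicit two-component pair potential we prove that an infinite series of polytetrahedral clusters, with disclination networks analogous to hydrocarbons, are global minima at their compositions among all configurations in space. The series starts with the numerically discovered magic numbers 57, 76, 94, 129, 166, 203 and 239, and continues 298, 359, 420, \dots. The proof determines, for every $n$, the greatest numbers of bonds and of rings in an $n$-site fragment of the diamond lattice.
\end{abstract}

\maketitle

Polytetrahedral structures, in which the atoms are the vertices of a packing of slightly distorted tetrahedra, occur in the Frank-Kasper phases and are widely used to describe quasicrystals and glasses \cite{FK,NS}. Most edges in such a packing are shared by five tetrahedra. Those shared by six form a network of disclination lines, which characterizes the structure. In the C15 phase AB$_2$, for example, the disclinations join neighbouring A atoms and form a diamond lattice.

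Doye and Wales showed that such networks also organize the structures of clusters \cite{DW}. Applying basin-hopping to a modified Dzugutov potential for up to 250 atoms, they found magic numbers whose networks resemble hydrocarbons. These include $N$=57 (methane), 76 (ethane), 94 (propane), 129 (cyclohexane), 166 (adamantane), 203 (diamantane) and 239 (triamantane). They noted that the analogy suggests larger candidates, but estimated that for their potential body-centred-cubic clusters take over near $N$=1400. Related structures were later obtained for a model of aluminium \cite{Doye03} and for binary Lennard-Jones clusters \cite{DM}.

However, all these global minima are putative, and proofs in three dimensions are scarce. Lennard-Jones global minima have been certified up to seven atoms \cite{Shen,Li}, and the crystallization theorem of Flatley and Theil concerns the large-$N$ limit \cite{FT}. In two dimensions, by contrast, there are short-ranged potentials whose ground-state energy is known at every size, both for one species \cite{HR} and for two \cite{FrK}.

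Here we give a three-dimensional model in which the polytetrahedral series can be derived exactly and never ends. There are two species, A and B, and $E=\sum_{i<j}V(r_{ij})$. The unit of length is one eighth of the C15 cell edge. We call a separation $r>0$ allowed if $r^2\ge180$, or if $r^2$ is an integer with
\begin{equation}
r^2\equiv
\begin{cases}
0\text{ or }12 \pmod{32} & \text{for AA},\\
11 \pmod{16} & \text{for AB},\\
0 \pmod{8} & \text{for BB}.
\end{cases}
\label{eq:V}
\end{equation}
An AB pair with $r^2=11$ is a contact and has $V=-1$. Other allowed pairs have $V=0$, and all remaining pairs have $V=+\infty$. The repulsion is an extreme version of the maximum in the Dzugutov potential, and is tailored to a target structure in the spirit of Ref.~\cite{RST}. No lattice is imposed on the atoms. We shall also see that, up to any given cluster size, $V$ can be made smooth and finite.

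The results involve two integer sequences. Let $q_m=\lfloor (m+2)/4\rfloor$, and let $\delta_m$ be 1 if $m\equiv2\pmod4$ and 0 otherwise. Starting from $n_0=H_0=0$, define
\begin{equation}
n_{m+1}=n_m+q_m^2-\delta_m,\quad H_{m+1}=H_m+2q_m.
\label{eq:rec}
\end{equation}
For $m\ge4$ put $Q_m=\frac32H_m-m$ and $R_m=2n_m-Q_m$. To interpolate between these values, write $n=n_m+j$ with $m\ge4$ and $1\le j\le n_{m+1}-n_m$, put $q=\lceil\sqrt j\,\rceil$, and define
\begin{equation}
h(n)=H_m+2q,\quad g(n)=Q_m+3q-1-\theta,
\label{eq:hg}
\end{equation}
where $\theta=1$ if $q\ge2$ and $j=(q-1)^2+1$, and $\theta=0$ otherwise. Also let $h(1)=4$, $g(1)=2$ and $\rho(n)=2n-g(n)$. We prove the following.

(i) Every configuration of A$_n$B$_p$ has $E\ge-6p$, and this energy can be attained if and only if $p\le\rho(n)$.

(ii) For $m\ge8$, the global minimum with $n=n_m$ and $p=R_m$ is unique up to congruence. It is a fragment $L_m$ of the undistorted C15 crystal.

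(iii) For $m\ge12$, $L_m$ has $6+\delta_m$ corner atoms, all of species A. Removing any $s$ of them gives a global minimum for the resulting composition, with $E=-6R_m+2s$.

The first members of the series are listed in Table~\ref{tab}. With all corners removed, the clusters with $m=12$--18 have exactly the seven sizes and disclination networks quoted above.

\begin{table}
\caption{The series generated by Eq.~(\ref{eq:rec}). $L_m$ has $N_m=n_m+R_m$ atoms, and $N_m'$ remain when its corners are removed. The last column gives the hydrocarbon analogous to the disclination network.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{rrrrrl}
$m$ & $n_m$ & $R_m$ & $N_m$ & $N_m'$ & network\\
\hline
12 & 35 & 28 & 63 & 57 & methane\\
13 & 44 & 38 & 82 & 76 & ethane\\
14 & 53 & 48 & 101 & 94 & propane\\
15 & 68 & 67 & 135 & 129 & cyclohexane\\
16 & 84 & 88 & 172 & 166 & adamantane\\
17 & 100 & 109 & 209 & 203 & diamantane\\
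18 & 116 & 130 & 246 & 239 & triamantane\\
19 & 140 & 164 & 304 & 298 & C$_{26}$H$_{30}$\\
20 & 165 & 200 & 365 & 359 & C$_{35}$H$_{36}$\\
21 & 190 & 236 & 426 & 420 & C$_{44}$H$_{42}$\\
22 & 215 & 272 & 487 & 480 & C$_{53}$H$_{48}$\\
23 & 250 & 325 & 575 & 569 & C$_{68}$H$_{56}$\\
24 & 286 & 380 & 666 & 660 & C$_{84}$H$_{64}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

These statements rest on a property of the diamond lattice. Let $X$ be a set of $n$ sites containing $b$ bonds and $R$ six-membered rings. It has $H=4n-2b$ broken bonds, the number of hydrogens in the corresponding hydrocarbon, and we write $Q=2n-R$. We show that
\begin{equation}
H\ge h(n),\qquad Q\ge g(n),
\label{eq:main}
\end{equation}
and that for every $n$ one set attains both bounds. The corresponding bond problem has been solved for planar lattices \cite{HH} and for the simple cubic lattice \cite{BL}, and asymptotic or sharp inequalities are known for other periodic graphs \cite{BE,GP}. For diamond, the compositions of octahedral particles have been tabulated \cite{Jones}, but we know of no earlier exact solution.

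It is convenient to label the sites by the points $x\in\mathbb Z^4$ whose level, $\sum x_i$, is 0 or 1. A level-0 site $x$ is bonded to the four sites $x+e_i$. Its position, like that of any site, is $\sum x_i\mathbf v_i$, where the $\mathbf v_i$ are $(2,2,2)$, $(2,-2,-2)$, $(-2,2,-2)$ and $(-2,-2,2)$. Thus
\begin{equation}
\Big|\sum x_i\mathbf v_i\Big|^2=16\sum x_i^2-4\Big(\sum x_i\Big)^2.
\label{eq:metric}
\end{equation}
A ring consists of the six sites in a unit 3-cube whose lowest vertex has level $-1$. Each site lies on twelve rings, and each pair of bonds at a site lies on two. The C15 crystal has A atoms on the sites and B atoms at the ring centres. By Eq.~(\ref{eq:metric}) all its separations are allowed, and each B atom touches just the six atoms of its ring.

An adamantane cage consists of the ten sites in a unit 4-cube whose lowest vertex has level $-2$ or $-1$. The cages tile space, with four rings as the faces of each \cite{DOY}. Labelled by their lowest vertices, they form a second diamond lattice, which has the same symmetries and whose bonds are the rings. Finally, fixing one coordinate gives a honeycomb layer, and fixing two gives a zigzag chain. Each site lies in four layers and six chains, each bond in three layers and three chains, and each ring in one layer.

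We first construct the sets that attain Eq.~(\ref{eq:main}). For $m\ge4$ let $O_m$ consist of the sites in the box
\begin{equation}
0\le(-1)^{i+1}x_i<k_i,\qquad k_i=\lfloor(m+4-i)/4\rfloor .
\end{equation}
The sides $k_i$ are as equal as possible and sum to $m$, and levels 0 and 1 are middle levels of the box. The sets $O_4,\dots,O_{10}$ are the carbon skeletons of methane, ethane, propane, cyclohexane, adamantane, diamantane and triamantane. We define $L_m$ by placing A atoms on $O_m$ and B atoms in all its rings.

Going from $O_m$ to $O_{m+1}$ adds part of one layer. Measure the three free coordinates in this layer from their lower limits if $m$ is even, and from their upper limits if $m$ is odd. The new sites are then the non-negative triples with sum $q_m-1$, which are bonded to $O_m$, and those with sum $q_m-2$. They form a triangle of $q_m^2$ sites, except that one corner falls outside the box when $\delta_m=1$.

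We fill this triangle row by row, finishing at the missing corner if there is one. A complete row $q$ is a zigzag of $2q-1$ sites. Its first site makes one bond to the earlier sites, and each later site makes two. The first site closes no ring, the second closes one, and each later site closes two. Hence each row raises $H$ by 2, while $Q$ rises by $2,1,0,0,\dots$ along the row. The first $n$ sites therefore have $H=h(n)$ and $Q=g(n)$. In particular, $O_m$ has $n_m$ sites, $H_m$ broken bonds and $R_m$ rings, and $h$, $g$ and $\rho$ are non-decreasing.

The mean increment of $g$ over a triangle is $(3q_m-1)/(q_m^2-\delta_m)$, which takes the values $2,2,\frac53,\frac54,\dots$. Since $(3q-1)/q^2>(3q+2)/(q^2+2q)$, these means never increase, and the mean over a proper initial part of a triangle exceeds that over the whole. Thus the polygon through the origin and the points $(n_m,Q_m)$ is concave, and $g$ lies strictly above it between those points.

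We shall also need two identities for $m\ge4$:
\begin{equation}
\begin{split}
H_m-H_{m-4}&=2m-4,\\
n_m-n_{m-4}&=H_m-m+1 .
\end{split}
\label{eq:id}
\end{equation}
The first follows by summing four consecutive $q_m$, and the second by induction, as $q_{m-4}=q_m-1$. Together they give
\begin{equation}
Q_m=H_m+\tfrac12H_{m-4}-2=n_m-n_{m-4}+\tfrac12H_m-1 .
\label{eq:Qm}
\end{equation}

To prove the lower bounds we begin by simplifying the topology. Regard $X$ as the union of the sites, bonds, rings and cages whose sites all belong to $X$, and call it tidy if it is connected and encloses no void. Any set can be made tidy without increasing $H$ or $Q$, and without decreasing $n$ or the number of rings that have at least five sites in the set.

To join two separate parts, choose a linear height function that distinguishes all sites, and compare the lowest site of one part with the highest site of the other. If their levels differ, translate the first part so that its lowest site is bonded to that highest site from above. If their levels agree, superimpose the two sites and then add one extra site next to the union. Either way $n$ is unchanged, $H$ falls by at least 2 and no ring is lost. A void containing $w$ sites is simply filled. This lowers $H$ and completes every ring through those sites. There are at least $12w/6=2w$ such rings, so $Q$ does not increase.

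Now let $X$ be tidy and contain $c$ cages. Its Euler characteristic, $n-b+R-c$, is at most 1. The cages form a subset $X^*$ of the second diamond lattice, with $H^*$ broken bonds, say. They have $2c+H^*/2$ distinct faces, so $R\ge2c+H^*/2$. The first of these facts gives Eq.~(\ref{eq:E1}), and the two together give Eq.~(\ref{eq:E2}):
\begin{align}
Q&\ge n+\tfrac12H-c-1,\label{eq:E1}\\
Q&\ge H+\tfrac12H^*-2.\label{eq:E2}
\end{align}

For even $H$ let $\nu(H)$ be the size of a largest set with at most $H$ broken bonds. Every chain that meets a set contains at least two of its broken bonds, so at most $3H/2$ chains meet it. Hence $\nu$ is finite, $\nu(0)=\nu(2)=0$ and $\nu(4)=1$. Let $X$ be a largest set for some $H\ge4$. An adjacent site can always be added at a cost of at most two broken bonds, so no set of the same size has fewer than $H$. Thus $X$ has exactly $H$ broken bonds and is tidy.

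Furthermore, the sites of $X$ on any chain are consecutive. To show this we use polarization, or two-point rearrangement \cite{BT,Harper}. Label the sites of the chain by $x_i-x_j$, where $x_i$ and $x_j$ are its free coordinates, and suppose that $y<z$ are the upper ends of two different runs. With $a=\lfloor(y+z)/2\rfloor+1$, the reflection $(x_i,x_j)\to(x_j+a,x_i-a)$ is a symmetry of the lattice, and no bond crosses its mirror plane. Move each site of $X$ with $x_i-x_j>a$ to its mirror image, provided that the image is empty. For any bond and its image, this does not increase the number that are broken.

If $y+z$ is odd, the broken bonds $(y,y+1)$ and $(z,z+1)$ both disappear, so $H$ falls. If $y+z$ is even, then afterwards $y$ and $y+2$ are occupied and $y+1$ is empty, so $y+1$ can be added without raising $H$. Both outcomes contradict the choice of $X$.

Every empty site in a layer can therefore be joined to infinity along an empty half-chain in that layer. So the layers of $X$ have no holes, and each non-empty layer has Euler characteristic at least 1. The sum of these Euler characteristics is
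\begin{equation}
M=4n-3b+R=\tfrac32H-Q .
\end{equation}
As $X$ is connected, $M$ is at least the sum of the sides of the smallest box containing $X$.

A box whose sides sum to $m$ contains at most $n_m$ sites. Indeed, the numbers of points on its successive levels are the coefficients of $\prod[k_i]$, where $[k]=1+\lambda+\dots+\lambda^{k-1}$. These coefficients are symmetric and unimodal, so the middle levels are the largest. Also $[k+1][l-1]-[k][l]=\lambda^k[l-k-1]$ for $l\ge k+2$, so making the sides more equal lowers no coefficient. We conclude that $M\ge m+1$ whenever a largest set has $n>n_m$.

We can now use an induction that strips off the surface, as in the planar proofs \cite{HH,HR}. In terms of $M$, Eqs.~(\ref{eq:E1}) and (\ref{eq:E2}) read
\begin{equation}
n\le c+H-M+1,\qquad H^*\le H-2M+4 .
\label{eq:peel}
\end{equation}
We claim that
\begin{equation}
\nu(H_m+2q)=\min(n_m+q^2,\,n_{m+1})
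\label{eq:nu}
\end{equation}
for $0\le q\le q_m$. This holds when the argument is at most 4, so take $m\ge4$ and $q\ge1$. The growth sequence attains the right-hand side, so a largest set has $n>n_m$ and $M\ge m+1$. Equations (\ref{eq:id}) and (\ref{eq:peel}) then give $H^*\le H_{m-4}+2(q-1)$ and
\[
n-n_m\le\nu\big(H_{m-4}+2(q-1)\big)-n_{m-4}+2q-1 .
\]
By induction the right-hand side is at most $(q-1)^2+2q-1=q^2$. It is also at most $n_{m-3}-n_{m-4}+2q_m-1=n_{m+1}-n_m$. This proves Eq.~(\ref{eq:nu}), and hence $H\ge h(n)$.

For the second bound in Eq.~(\ref{eq:main}) we may assume that $X$ is tidy, because $g$ is non-decreasing. Write $n=n_m+j$ as in Eq.~(\ref{eq:hg}), so that $H\ge H_m+2q$, and suppose that $q\ge2$. If $c>n_{m-4}+(q-2)^2$, then Eq.~(\ref{eq:nu}) gives $H^*\ge H_{m-4}+2q-2$. Equations (\ref{eq:Qm}) and (\ref{eq:E2}) then give $Q\ge Q_m+3q-1$. Otherwise Eqs.~(\ref{eq:Qm}) and (\ref{eq:E1}) give
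\[
Q\ge Q_m+3q-3+j-(q-1)^2 .
\]
In both cases $Q\ge g(n)$. For $q=1$ the same argument, divided according to whether $c>n_{m-4}$, gives $Q\ge Q_m+2$. This completes the proof of Eq.~(\ref{eq:main}).

Up to symmetry, $O_m$ is the only set with $n_m$ sites and $H_m$ broken bonds. For $m\le7$ such a set must be a path of one, two or three sites, or a ring. For $m\ge8$ it is a largest set with $n>n_{m-1}$, so $M\ge m$, and Eq.~(\ref{eq:peel}) gives $c\ge n_{m-4}$ and $H^*\le H_{m-4}$. By induction $X^*$ is a copy of $O_{m-4}$. The sites of these cages carry at least $2n_{m-4}+H_{m-4}/2=R_m$ rings. Since $\rho(n_m-1)<R_m$, they make up the whole of $X$, which is therefore determined.

For $m\ge8$, $O_m$ is also the only set with $n_m$ sites and $R_m$ rings. Such a set is connected, because $Q$ is additive over components and the concave polygon gives $g(n)/n>Q_m/n_m$ for $0<n<n_m$. It has no void, because filling one would give $Q\le Q_m$ with $n>n_m$. Equation (\ref{eq:E1}) now gives $c\ge n_{m-4}$, so $H^*\ge H_{m-4}$, and Eq.~(\ref{eq:E2}) forces $H=H_m$.

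We now return to arbitrary configurations of finite energy. Place a B atom at the origin. Two A atoms in contact with it have squared separation 12, 32 or 44, so their position vectors have scalar product $5$, $-5$ or $-11$. The contacts thus lie on lines that meet pairwise at an angle with cosine $5/11$. Four such lines would have a singular Gram matrix, making $-11/5$ an eigenvalue of an integer matrix, which is impossible. So a B atom has at most six contacts, and $E\ge-6p$. If it has five or six, they lie among $\pm\mathbf u_1,\pm\mathbf u_2,\pm\mathbf u_3$. We can choose the signs so that the products $\mathbf u_i\cdot\mathbf u_j$ with $i\ne j$ are all $5$ or all $-5$.

In the first case no other B atom touches any of these A atoms. Suppose that one did, at position $\mathbf y$. Then $0<y^2\le44$, and $y^2$ is a multiple of 8. Applying Eq.~(\ref{eq:V}) to a contact on each line gives $\mathbf y\cdot\mathbf u_i=4\tau_i$, where the integers $\tau_i$ all have the parity of $y^2/8$, and $|\tau_i|\le5$. Inverting the Gram matrix of the $\mathbf u_i$ gives
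\[
63\,y^2/8=21\sum\tau_i^2-5\Big(\sum\tau_i\Big)^2 .
\]
Hence 21 divides $\sum\tau_i$, which must therefore vanish. The $\tau_i$ are then all even, and $\sum\tau_i^2=3y^2/8$ is a multiple of 8. This requires $y^2\ge64$, a contradiction.

In the second case we can choose axes in which the $\mathbf u_i$ are $(-3,1,1)$, $(1,-3,1)$ and $(1,1,-3)$, with $\mathbf u_1$ occupied. The origin is then a ring centre of a C15 crystal whose A sites are $\pm\mathbf u_1+\Lambda$. Here $\Lambda$ consists of the vectors whose components are multiples of 4 and sum to a multiple of 8. Suppose that a second B atom with at least five contacts shares an A atom with the first, and let $\mathbf z$ be any of its contacts. Then $z^2\le99$, and the squared distances from $\mathbf z$ to the contacts of the first atom are at most 176, so Eq.~(\ref{eq:V}) applies to all of them.

It follows that the products $\mathbf z\cdot\mathbf u_i$ are integers. The $\mathbf u_i$ have determinant $-16$, so $16\mathbf z\in\mathbb Z^3$. A sum of three squares is divisible by 4 only if all three are even, and $z^2$ is an integer, so in fact $\mathbf z\in\mathbb Z^3$. If $|\mathbf z-\mathbf u_1|^2\equiv0\pmod{32}$, then $\mathbf z\in\mathbf u_1+\Lambda$. If it is congruent to 12, then $\mathbf z\in\mathbf u_1\pm\mathbf v_1+\Lambda$. The upper sign gives $z^2\equiv3\pmod{16}$, which is not allowed, and the lower sign gives $-\mathbf u_1+\Lambda$. So $\mathbf z$ is an A site. The second B atom is then midway between two A sites with squared separation 44, and by Eq.~(\ref{eq:metric}) it is at a ring centre of the same crystal.

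Consider the B atoms with at least five contacts, together with the A atoms that they touch, and divide them into pieces connected by contacts. By repeating the above argument, each piece is either a fragment of the crystal or a single B atom of the first kind with its contacts. A piece of the latter type can be replaced by a ring, or a ring less one atom, with the same number of contacts. Place all the pieces, and any remaining A atoms, far apart in one crystal. We obtain a set $X$ of $n$ sites in which the B atoms with six and five contacts correspond to distinct rings with six and five sites in $X$.

If $E=-6p$, it follows that $p\le R\le\rho(n)$. Conversely, any $p\le\rho(n)$ is achieved by filling rings of the growth sequence. This proves (i). If also $n=n_m$ and $p=R_m$ with $m\ge8$, then $X$ is a copy of $O_m$. There was therefore only one piece, and it contains more than one B atom, which proves (ii).

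The corners in (iii) are the sites of $O_m$ with only two neighbours. They are the level-0 sites with two coordinates at their upper limits and the level-1 sites with two at their lower limits. For $m\equiv0,1,2,3\pmod4$ their numbers are $6+0$, $3+3$, $6+1$ and $3+3$, respectively. Each lies on at most two rings of $O_m$, so removing $s$ of them gives $E\le-6R_m+2s$.

Suppose that some configuration of the same composition had $E<-6R_m+2s$. If $f$ of its B atoms have five contacts and $t$ have fewer, then $f+2t\le2s-1\le13$, so $t\le6$. The corresponding set $X$ has $R\ge R_m-f-t$, and therefore
\begin{equation}
n\ge n_m-7,\qquad Q\le Q_m-1-t .
\label{eq:bad}
\end{equation}
Also, at least $R_m-t$ rings have five or more sites in $X$. These properties are preserved when we make $X$ tidy.

Form $X'$ by adding every site that completes a ring with five sites in $X$. Each added site has at least two neighbours in $X$, so $H'\le H$, and $R'\ge R_m-t\ge R_m-6$. For $m\ge12$ the last row of $O_m$ has at least five sites, and so closes at least seven rings. By Eqs.~(\ref{eq:main}) and (\ref{eq:nu}), a set with fewer than $H_m$ broken bonds has at most $R_m-7$ rings. Thus $H\ge H'\ge H_m$.

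Write $H=H_m+2e$. Equations (\ref{eq:Qm})--(\ref{eq:E2}) and (\ref{eq:bad}) give
\[
H^*\le H_{m-4}-2(1+t+2e),\quad c\ge n_{m-4}-6+e+t .
\]
The last three rows of $O_{m-4}$ contain at least six sites, so $\nu(H_{m-4}-6)\le n_{m-4}-6$. This excludes $t+2e\ge2$, leaving $e=0$ and $t\le1$. Then $H'=H_m$ and $R'\ge R_m-1>\rho(n_m-1)$, so $X'$ is a copy of $O_m$. Since $H=H'$, the added sites have only two neighbours in $X'$ and are corners.

Now $\rho(n_m-1)=R_m-2$ and $\rho(n_m-2)=R_m-4$. Each corner therefore lies on exactly two rings, and no ring contains two corners. Removing corners thus leaves $Q=Q_m$, contrary to Eq.~(\ref{eq:bad}). This proves (iii).

The disclination network of $L_m$ is easily read off. An A atom has its complete shell of sixteen neighbours when none of its coordinates is at a limit of the box. These nodes form a copy of $O_{m-8}$, and their shells contain no corners. This gives the last column of Table~\ref{tab}. The most symmetric clusters are the octahedra with $m=4k$, for which $N_m'=4k^3-6k^2+3k-6$, that is, 57, 166, 359, 660, \dots.

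The model can also be solved when the composition is free to vary, as in Ref.~\cite{DM}. Let a B atom cost $\mu$ more than an A atom, with $5<\mu<6$. A B atom with fewer than six contacts is then better replaced by a distant A atom. By (i), the ground-state energy for every $N$ is
\begin{equation}
E_N=-(6-\mu)\max\{p:\ p\le\rho(N-p)\}.
\end{equation}
The excess over the bulk value, $-\frac23(6-\mu)N$, is proportional to $2n-p$, which is at least $g(n)$. The map from $(n,2n-p)$ to $(N,2n-p)$ is linear, so the excess energy lies strictly above the polygon that joins its values at the sizes $N_m$, except at those sizes. In this setting the complete clusters $L_m$ are the magic ones, and by (ii) they are the unique ground states for $m\ge8$.

The infinite barriers are not essential at any fixed $N$. Take a configuration in which every $r^2$ is within $\eta$ of an allowed value. For small enough $\eta$, it cannot have more AB pairs with $|r^2-11|\le\eta$ than the greatest number of contacts at that composition. Otherwise we could let $\eta\to0$ along a sequence in which each distance converges or diverges, and the limiting groups, placed far apart, would have too many contacts.

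We may therefore replace $V$ by smooth finite functions that agree with it at the allowed separations. They need only be at least $-1$ for these near-contacts, non-negative for other pairs, and greater than $N^2$ when $r^2$ is further than $\eta$ from every allowed value. All the global minima with at most $N$ atoms then remain global minima.

Our potential is a designed one with two components, and we have not proved that the clusters of Ref.~\cite{DW} are global minima of the modified Dzugutov potential itself. Our comparison with them is by size and network, and does not cover their intermediate structures, such as those with 148 and 221 atoms. Nevertheless, seven of their magic numbers follow from a single recursion with no fitted parameters. It would therefore be interesting to seek the next members, at $N$=298 and 359, with more realistic potentials and in the mass spectra of alloys that form the C15 phase.

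\end{document}
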